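\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\operatorname{co}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A moment argument for the positive convolution of
Heckman--Opdam hypergeometric functions of type BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of R\"osler's theorem that three continuous families of
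hypergeometric functions of type $BC$ have a positive product formula and are
the multiplicative functions of commutative hypergroups on the Weyl chamber.
The product formula, associativity and the Haar measure all pass from the
non-compact Grassmann manifolds to continuous parameters for one reason: a
measure on a bounded interval is determined by its moments. The dual space is
found by reduction to the Euclidean Fourier transform, without asymptotic
expansions.
\end{abstract}

\section{Introduction}

The hypergeometric functions of Heckman and Opdam \cite{HS,O1,O2} depend on a
root system and on continuous multiplicities. When these data come from a
symmetric space $G/K$, the functions are spherical, and the group supplies a
positive product formula. In rank one such a formula persists for continuous
parameters, by the work of Flensted-Jensen and Koornwinder \cite{FJK}. R\"osler
\cite{R2} obtained three continuous families in every rank $q$ by interpolating
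the dimension of the non-compact Grassmann manifolds over $\R$, $\C$ and
$\mathbb H$. She proved a product formula (Theorem 4.1 of \cite{R2}), showed
that it defines a commutative hypergroup with an explicit Haar measure (Theorem
5.2, her main theorem), and determined the dual space (Theorem 5.4). We prove
all three results, for the same range of parameters.

The continuation in \cite{R2} rests on Carlson's theorem and has two stages.
It is done first in the multiplicity, for Jacobi polynomials only, using the
rationality of their coefficients and asymptotics of the $c$-function. It is
then done in each of the $q$ spectral variables, using Opdam's exponential
bounds. The same scheme appears in Voit's two-parameter extension \cite{V}, in
the integral representation of R\"osler and Voit \cite{RV} and, as to its first
stage, in the compact case \cite{RR}. In \cite{R2}, associativity and the Haar
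measure are then derived from the product formula by the Paley--Wiener and
Plancherel theorems. The dual space requires in addition Schapira's estimates
\cite{Sch} and the Harish-Chandra series. That series is also the basis of the
boundedness theorem of Narayanan, Pasquale and Pusti \cite{NPP} for general
root systems.

Our approach is to continue only identities between explicit integrals. In
these the parameter $\mu$ occurs polynomially or as the exponent of a bounded
positive function. The group cases then say that all moments of a certain
measure on a bounded interval vanish, and the Weierstrass approximation theorem
finishes the proof. This gives the hypergroup and its Haar measure with no
reference to hypergeometric functions. To bring these in, we apply the same
argument to the differential equations satisfied by Harish-Chandra's integral.
Thus the dependence of the hypergeometric function on its multiplicity never
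has to be estimated. Opdam's Paley--Wiener and Plancherel theorems are used
only for the dual space, where the Cauchy--Schwarz inequality takes the place
of the asymptotic analysis.

Several ingredients are borrowed. The convolution and the idea of interpolating
it are R\"osler's, and continuation of a Haar measure from group cases has a
precedent in her work on matrix cones \cite{R1}. The explicit Iwasawa projection
is due to Sawyer \cite{Sa} and to R\"osler and Voit \cite{RV}, who also proved
Proposition \ref{integral} for real $\mu$; only its proof is new here. (A
positive integral representation for all root systems was recently obtained by
McSwiggen and Sahi \cite{MS} through Macdonald polynomials. We do not use it.)
Corollary \ref{bounded} is the convexity argument of Helgason and Johnson
\cite{HJ}. For its converse we adapt a way of estimating $L^1$-norms which is
familiar from multiplier theorems \cite{CGT,A}.

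Section \ref{group} contains the computations on the groups, and Section
\ref{HO} states the facts from Heckman--Opdam theory that we use. The moment
lemma and the product formula are proved in Section \ref{continuation}, and the
hypergroups are treated in Section \ref{hypergroups}. No result of \cite{R2} or
\cite{RV} is assumed.

\section{Double cosets and spherical integrals on Grassmann manifolds}
\label{group}

Fix $q\ge1$ and $\F\in\{\R,\C,\mathbb H\}$, and put
\[ d=\dim_\R\F,\qquad \gamma=d\bigl(q-\tfrac12\bigr)+1,\qquad
\Omega=\{\mu\in\C:\Re\mu>\gamma-1\}.\]
The points $\mu=pd/2$ of $\Omega$ with an integer $p\ge2q$ will be called
\emph{geometric}. For such $p$ let $G=U_0(p,q;\F)$ and
$K=U_0(p,\F)\times U_0(q,\F)$, where the subscript denotes the identity
component. (For $\F=\C$, the group $G$ is the product of $SU(p,q)$ and a central
circle in $K$, so the semisimple theory applies to it.) Haar measures of compact
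groups have mass one. For $t\in\R^q$ write $\underline t=\diag(t_1,\dots,t_q)$
and
\[ J=\begin{pmatrix}I_q\\0\end{pmatrix}\in M_{p,q}(\F),\qquad
a_t=\exp\begin{pmatrix}0&J\underline t\\ \underline tJ^*&0\end{pmatrix}.\]

We recall the standard structure theory. The positive restricted roots are
$t_i$, $2t_i$ and $t_i\pm t_j$ $(i<j)$, of multiplicities $d(p-q)$, $d-1$ and
$d$. The Weyl group $W$ consists of all signed permutations, and the closed
chamber is $C=\{t\in\R^q:t_1\ge\dots\ge t_q\ge0\}$. Each $g\in G$ lies in
$Ka_tK$ for exactly one $t\in C$, which we denote by $g^+$. Inspection of $a_t$
shows that the lower right $q\times q$ block of $g$ has singular values
$\cosh g^+_i$, and that
\begin{equation}\label{norm}
(g^{-1})^+=g^+,\qquad \|g\|=e^{\|g^+\|_\infty}
\end{equation}
for the operator norm. By the integration formula in polar coordinates
\cite[Ch.~I, Theorem 5.8]{Hel}, the map $g\mapsto g^+$ carries a suitably
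normalized Haar measure of $G$ to the measure
\begin{equation}\label{omega}
d\omega_\mu(t)=\prod_{i=1}^q(\sinh t_i)^{2\mu-d(q-1)-1}(\cosh t_i)^{d-1}
\prod_{i<j}(\cosh2t_i-\cosh2t_j)^d\,dt
\end{equation}
on $C$, with $\mu=pd/2$. We use \eqref{omega} to define $\omega_\mu$ for all
$\mu\in\Omega$. All its exponents have non-negative real part.

Let $\Pi$ be the cone of positive definite $q\times q$ matrices over $\F$, and
let $\Delta(A)$ be the product of the $q$ eigenvalues of $A\in\Pi$. Put
\[ B_q=\{w\in M_q(\F):w^*w<I\},\qquad Y=U_0(q,\F)\times B_q .\]
Points of $Y$ are written $y=(v,w)$, and $dy=dv\,dw$ is the product of Haar and
Lebesgue measure. For $\mu\in\Omega$ define
\[ h(y)=\Delta(I-w^*w)\in(0,1],\qquad \kappa_\mu=\int_Yh^{\mu-\gamma}\,dy,
\qquad dm_\mu=\frac1{\kappa_\mu}\,h^{\mu-\gamma}\,dy .\]
The following lemma is known (see \cite{R1,R2}). We prove it by the substitution
customary in multivariate statistics.

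\begin{lemma}\label{truncation}
For $\mu\in\Omega$, the integral $\kappa_\mu$ converges absolutely and is not
zero. For geometric $\mu$, the measure $m_\mu$ is the image of the Haar measure
of $K$ under
\[ k=\diag(u,v)\longmapsto y(k)=(v,J^*uJ).\]
In particular, $y(K)=\overline Y$.
\end{lemma}

\begin{proof}
For $X\in M_q(\F)$ and $A\in\Pi$, substitute $S=X^*X+A$ and then $X=wS^{1/2}$.
The pair $(S,w)$ ranges over $\Pi\times B_q$, and $A=S^{1/2}(I-w^*w)S^{1/2}$.
Hence
\begin{multline}\label{substitution}
e^{-\tr X^*X}\,dX\cdot e^{-\tr A}\Delta(A)^{\mu-\gamma}\,dA\\
=e^{-\tr S}\Delta(S)^{\mu-\gamma+dq/2}\,dS\cdot\Delta(I-w^*w)^{\mu-\gamma}\,dw .
\end{multline}
The integral over $A$ is the gamma integral of $\Pi$. For $\mu\in\Omega$ it
converges absolutely to a positive multiple of
$\prod_{j=0}^{q-1}\Gamma(\mu-d(q+j)/2)\ne0$; see \cite[Theorem VII.1.1]{FK}.
Fubini's theorem gives the first assertion.

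Now let $\mu=pd/2$, and let $\binom XZ\in M_{p,q}(\F)$ have density proportional
to $e^{-\tr(X^*X+Z^*Z)}$. Then $A=Z^*Z$ has the Wishart density
$\mathrm{const}\cdot e^{-\tr A}\Delta(A)^{\mu-\gamma}$
\cite[Section XVI.2]{FK}. The matrix $\binom XZS^{-1/2}$ has orthonormal columns
and a $U_0(p,\F)$-invariant law, so it is distributed like $uJ$. Its upper block
is $w$, whose law can be read off from \eqref{substitution}.
\end{proof}

We next compute two projections. The lower right block of $a_ska_t$ is
$\sinh\underline s\,w\sinh\underline t+\cosh\underline s\,v\cosh\underline t$,
where $(v,w)=y(k)$. Therefore
\begin{equation}\label{cartan}
(a_ska_t)^+=r(s,t;y(k)),
\end{equation}
with the continuous map $r:\R^q\times\R^q\times\overline Y\to C$ given by
\[ r(s,t;y)=\operatorname{arcosh}\operatorname{sv}\bigl(\sinh\underline s\,w
\sinh\underline t+\cosh\underline s\,v\cosh\underline t\bigr).\]
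Here $\operatorname{sv}$ is the decreasing list of singular values, and
$\operatorname{arcosh}$ acts on each entry.

Let $g=k'a_{H(g)}n$ be the Iwasawa decomposition of $g\in G$. By Gram--Schmidt,
each $z\in GL(q,\F)$ is uniquely a unitary matrix times an upper triangular
matrix with positive diagonal entries $e^{\ell_1(z)},\dots,e^{\ell_q(z)}$, and
the map $\ell:GL(q,\F)\to\R^q$ is real analytic. The $j$-th column of
$E=\binom J{I_q}$ spans the weight space of weight $t_j$ in $\F^{p+q}$. Since
positive root vectors raise weights, $a_{H(g)}nE=Eb$, where $b$ is upper
triangular with diagonal entries $e^{H_j(g)}$. So $H(g)=\ell(z)$, where $z$ is
the lower $q\times q$ block of $gE$. For $g=a_tk$ this reads
\begin{equation}\label{iwasawa}
H(a_tk)=x(t;y(k)),\qquad x(t;y)=\ell(\sinh\underline t\,w+\cosh\underline t\,v).
\end{equation}
The argument of $\ell$ is invertible for all $t\in\R^q$ and $y\in\overline Y$,
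because $\|\tanh\underline t\,w\|<1$.

Neither $r$ nor $x$ depends on $p$. For all $\mu\in\Omega$, $\nu\in\C^q$ and
continuous $f$ on $C$ we define
\begin{align}
f(s*_\mu t)=(\delta_s*_\mu\delta_t)(f)&=\int_Yf(r(s,t;y))\,dm_\mu(y),
\label{convolution}\\
\psi^\mu_\nu(t)&=\int_Ye^{\langle\nu,x(t;y)\rangle}\,dm_\mu(y),\label{psi}
\end{align}
where $\langle\,\cdot\,,\cdot\,\rangle$ is the standard bilinear form. As
$\overline Y$ is compact, the functions $x(\,\cdot\,;y)$ extend holomorphically,
with a common bound, to a common complex neighbourhood of any given real point.
Thus $\psi_\nu^\mu$ is real analytic on $\R^q$ and may be differentiated under
the integral sign. Also $\psi_\nu^\mu(0)=1$. Lemma \ref{truncation},
\eqref{cartan} and \eqref{iwasawa} give the following.

\begin{proposition}\label{geometric}
If $\mu$ is geometric, then for $s,t\in\R^q$,
\[ f(s*_\mu t)=\int_Kf\bigl((a_ska_t)^+\bigr)\,dk,\qquad
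\psi_\nu^\mu(t)=\int_Ke^{\langle\nu,H(a_tk)\rangle}\,dk .\]
\end{proposition}

\section{Hypergeometric functions of type $BC_q$ and their transform}\label{HO}

Let $R_+\subset\R^q$ consist of the vectors $2e_i$, $4e_i$ and $2(e_i\pm e_j)$
with $i<j$. Give these three classes the multiplicities
\[ k_\mu=\bigl(\mu-dq/2,\ (d-1)/2,\ d/2\bigr).\]
Then $\Re k_\mu\ge0$ for $\mu\in\Omega$, and
\[ \rho_\mu=\frac12\sum_{\alpha\in R_+}k_\mu(\alpha)\alpha
=\sum_{i=1}^q\Bigl(\mu-\frac{dq}2+d-1+d(q-i)\Bigr)e_i .\]
With $\sigma_\alpha$ the reflection along $\alpha$, the Cherednik operators are
\begin{equation}\label{cherednik}
T_\mu(\xi)=\partial_\xi-\langle\rho_\mu,\xi\rangle+\sum_{\alpha\in R_+}
\frac{k_\mu(\alpha)\langle\alpha,\xi\rangle}{1-e^{-\langle\alpha,t\rangle}}
(1-\sigma_\alpha),\qquad\xi\in\R^q .
\end{equation}
They commute on $C^\infty(\R^q)$, so
$T_\mu(P)=P(T_\mu(e_1),\dots,T_\mu(e_q))$ is defined for every polynomial $P$.
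Let $\mathcal P^W$ be the algebra of $W$-invariant polynomials.

The first part of the next theorem defines the hypergeometric function; see
\cite[Part I]{HS} and \cite{O1,O2}. The second combines its identification with
a spherical function \cite[Part I]{HS} with Harish-Chandra's integral formula
and the functional equation \cite[Ch.~IV, Theorem 4.3 and Proposition 2.2]{Hel}.

\begin{theorem}\label{HOfunction}
Let $\mu\in\Omega$ and $\lambda\in\C^q$.
\begin{enumerate}
\item[\rm(1)] There is exactly one real analytic $W$-invariant function
$f=F(\lambda,k_\mu;\cdot\,)$ on $\R^q$ with $f(0)=1$ and
$T_\mu(P)f=P(\lambda)f$ for all $P\in\mathcal P^W$.
\item[\rm(2)] If $\mu$ is geometric, then $\phi(g)=F(\lambda,k_\mu;g^+)$
satisfies
\[ \phi(g)=\int_Ke^{\langle\lambda-\rho_\mu,H(gk)\rangle}\,dk,\qquad
\phi(g)\phi(g')=\int_K\phi(gkg')\,dk .\]
\end{enumerate}
\end{theorem}

Put $\varphi_\lambda^\mu=F(i\lambda,k_\mu;\cdot\,)$. By uniqueness, and because
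$\mathcal P^W$ separates orbits, $\varphi^\mu_\lambda=\varphi^\mu_{\lambda'}$
holds exactly when $\lambda'\in W\lambda$. For real $\mu$, uniqueness and
$-1\in W$ also give $\overline{\varphi_\lambda^\mu}=\varphi^\mu_{\bar\lambda}$.

\begin{example}
For $q=1$, the function $\varphi_\lambda^\mu$ is the Jacobi function with
parameters $\alpha=\mu-1$ and $\beta=d/2-1$. Here
$x(t;y)=\log|w\sinh t+v\cosh t|$, and \eqref{psi} with $\nu=i\lambda-\rho_\mu$
is the classical Laplace-type integral for this function.
\end{example}

The rest of this section is needed only for the dual space. Let $\mu>\gamma-1$
be real. Put $\mathcal D=C_c^\infty(\R^q)^W$, and for $z\in C$ let
$\mathcal D_z$ be the subspace of functions supported in the convex hull
\begin{equation}\label{hull}
\co(Wz)=\{\xi\in\R^q:\langle\xi,\sigma t\rangle\le\langle z,t\rangle
\text{ for all }\sigma\in W,\ t\in C\}.
\end{equation}
The hypergeometric and Euclidean transforms of $f\in\mathcal D$ are
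\[ \mathcal Ff(\lambda)=\int_Cf\,\varphi_\lambda^\mu\,d\omega_\mu,\qquad
\widehat f(\lambda)=\int_{\R^q}f(t)e^{i\langle\lambda,t\rangle}\,dt .\]

\begin{theorem}[Opdam {\cite[Theorems 8.6 and 9.13]{O1}}]\label{Opdam}
\leavevmode
\begin{enumerate}
\item[\rm(1)] $\mathcal F$ maps $\mathcal D_z$ bijectively onto the space of
$W$-invariant entire functions which, for every $n$, are
$O\bigl((1+|\lambda|)^{-n}\exp\max_{\sigma\in W}\langle\Im\lambda,\sigma z\rangle\bigr)$.
\item[\rm(2)] There is a positive measure $\pi$ on $\R^q$ with polynomially
bounded density such that, for $f\in\mathcal D$,
\[ f(t)=\int_{\R^q}\mathcal Ff(\lambda)\varphi^\mu_\lambda(t)\,d\pi(\lambda),
\qquad \|f\|_{L^2(\omega_\mu)}=\|\mathcal Ff\|_{L^2(\pi)} .\]
\end{enumerate}
\end{theorem}

The density of $\pi$ is a multiple of $|c(i\lambda,k_\mu)|^{-2}$, but its exact
form will play no role. By the classical Paley--Wiener theorem, (1) is also true
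of the Euclidean transform. Hence there is a linear bijection $g\mapsto g^\flat$
of $\mathcal D$, the inverse Abel transform, with
\begin{equation}\label{flat}
\mathcal F(g^\flat)=\widehat g,\qquad (\mathcal D_z)^\flat=\mathcal D_z,\qquad
\|g^\flat\|_{L^2(\omega_\mu)}=\|\widehat g\|_{L^2(\pi)} .
\end{equation}

\section{Extension of the product formula by moments}\label{continuation}

Let $\mathcal M$ be the set of all functions on $\Omega$ of the form
\begin{equation}\label{mellin}
\Phi(\mu)=\int_Xg\,\eta^\mu\,d\tau .
\end{equation}
Here $(X,\tau)$ is any $\sigma$-finite measure space, $\eta:X\to(0,\infty)$ is
bounded and measurable, and $g:X\to\C$ is such that $g\eta^\mu$ is integrable for
every $\mu\in\Omega$. Taking disjoint unions and products of measure spaces, we
see that $\mathcal M$ is an algebra. It contains
$1/\mu=\int_0^1\xi^{\mu-1}d\xi$. It also contains
\begin{equation}\label{basic}
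\kappa_\mu\int_Yg\,dm_\mu=\int_Y(gh^{-\gamma})\,h^\mu\,dy
\end{equation}
for each bounded measurable $g$ on $Y$. The next lemma is a form of the
classical uniqueness theorem for the Hausdorff moment problem.

\begin{lemma}\label{moment}
Let $\Phi(\mu)=\sum_{j=0}^n\mu^j\Phi_j(\mu)$ with $\Phi_j\in\mathcal M$. If
$\Phi$ vanishes at all geometric points, then it vanishes on $\Omega$.
\end{lemma}

\begin{proof}
Since $\mu^{-n}\Phi\in\mathcal M$, we may assume that $\Phi$ has the form
\eqref{mellin}. Let $\beta$ be the image of the finite complex measure
$g\eta^{qd}\tau$ under the map $\eta^{d/2}$. It lives on a bounded interval, and
\[ \Phi(\mu)=\int_{(0,\infty)}\xi^{2\mu/d-2q}\,d\beta(\xi),\qquad\mu\in\Omega .\]
At the geometric points the exponent runs through $0,1,2,\dots$. So all moments
of $\beta$ vanish, and $\beta=0$ by the Weierstrass approximation theorem.
\end{proof}

\begin{proposition}\label{integral}
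For $\mu\in\Omega$ and $\nu\in\C^q$ we have
$F(\nu+\rho_\mu,k_\mu;\cdot\,)=\psi_\nu^\mu$.
\end{proposition}

\begin{proof}
For geometric $\mu$, this is Proposition \ref{geometric} together with Theorem
\ref{HOfunction}(2). Now fix $\nu$, $\sigma\in W$, $P\in\mathcal P^W$ and a point
$t$ on no reflecting hyperplane. The two functions of $\mu$
\[ \kappa_\mu\bigl(\psi^\mu_\nu(\sigma t)-\psi^\mu_\nu(t)\bigr)
\qquad\text{and}\qquad
\kappa_\mu\bigl(T_\mu(P)\psi^\mu_\nu-P(\nu+\rho_\mu)\psi^\mu_\nu\bigr)(t)\]
vanish at the geometric points. By \eqref{cherednik}, each is a finite linear
combination of values and derivatives of $\kappa_\mu\psi_\nu^\mu$ at points of
$Wt$. The coefficients are polynomials in $\mu$, because $k_\mu$ and $\rho_\mu$
are affine in $\mu$. The values and derivatives are of the form \eqref{basic}.
By Lemma \ref{moment}, both functions vanish on $\Omega$.

By continuity in $t$, the analytic function $\psi_\nu^\mu$ is therefore
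$W$-invariant and solves the system of Theorem \ref{HOfunction}(1) with
$\lambda=\nu+\rho_\mu$. As $\psi_\nu^\mu(0)=1$, uniqueness gives the claim.
\end{proof}

\begin{theorem}\label{product}
For all $\mu\in\Omega$, $\lambda\in\C^q$ and $s,t\in\R^q$,
\[ \varphi_\lambda^\mu(s)\varphi_\lambda^\mu(t)=\frac1{\kappa_\mu}
\int_{B_q}\int_{U_0(q,\F)}\varphi_\lambda^\mu\bigl(r(s,t;v,w)\bigr)
\Delta(I-w^*w)^{\mu-\gamma}\,dv\,dw .\]
\end{theorem}

\begin{proof}
Fix $\nu,s,t$. The function
$\kappa_\mu^2\bigl(\psi_\nu^\mu(s)\psi_\nu^\mu(t)-\psi_\nu^\mu(s*_\mu t)\bigr)$
of $\mu$ equals
\[ \int_Y\int_Y\Bigl(e^{\langle\nu,\,x(s;y)+x(t;y')\rangle}
-e^{\langle\nu,\,x(r(s,t;y);y')\rangle}\Bigr)
\bigl(h(y)h(y')\bigr)^{\mu-\gamma}\,dy\,dy',\]
so it belongs to $\mathcal M$. It vanishes at the geometric points by Theorem
\ref{HOfunction}(2) and Proposition \ref{geometric}, hence on $\Omega$. Given
$\mu$ and $\lambda$, take $\nu=i\lambda-\rho_\mu$ and use Proposition
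\ref{integral}.
\end{proof}

\begin{corollary}\label{bounded}
If $\mu>\gamma-1$ is real and $\Im\lambda\in\co(W\rho_\mu)$, then
$|\varphi^\mu_\lambda|\le1$.
\end{corollary}

\begin{proof}
Here $m_\mu$ is a probability measure. Proposition \ref{integral} shows that
$|\varphi_\lambda^\mu(t)|\le F(-\Im\lambda,k_\mu;t)$, and that
$\xi\mapsto F(\xi,k_\mu;t)$ is convex on $\R^q$ with value $1$ at $\rho_\mu$.
Being $W$-invariant, this function is at most $1$ on
$\co(W\rho_\mu)=-\co(W\rho_\mu)$.
\end{proof}

\section{The associated hypergroups and their duals}\label{hypergroups}

We use hypergroups in the sense of Jewett \cite{J}. For a commutative hypergroup
on $C$ with neutral element $0$ and the identity as involution, his axioms ask
for compactly supported probability measures $\delta_s*\delta_t=\delta_t*\delta_s$
with the following properties. The measure depends weakly continuously on
$(s,t)$, and its support depends continuously on $(s,t)$ in the Michael
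topology, which here is that of the Hausdorff metric. One has
$\delta_0*\delta_t=\delta_t$, and $0\in\supp(\delta_s*\delta_t)$ exactly when
$s=t$. Finally, the extension of $*$ to bounded measures by integration is
associative; it is enough to check this on point measures. A Haar measure is a
non-zero positive Radon measure $\omega$ with
$\int f(s*t)\,d\omega(t)=\int f\,d\omega$ for all $s\in C$ and $f\in C_c(C)$.

We come to the main theorem. Its proof uses only Section \ref{group} and Lemma
\ref{moment}.

\begin{theorem}\label{main}
Let $\mu>\gamma-1$ be real.
\begin{enumerate}
\item[\rm(1)] Formula \eqref{convolution} defines a commutative hypergroup
$C_\mu=(C,*_\mu)$ with neutral element $0$ and the identity as involution. Every
point of $\supp(\delta_s*_\mu\delta_t)$ has maximum norm at most
$\|s\|_\infty+\|t\|_\infty$.
\item[\rm(2)] The measure $\omega_\mu$ of \eqref{omega} is a Haar measure of
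$C_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The probability measure $\delta_s*_\mu\delta_t$ has support
$r(s,t;\overline Y)$. Both continuity axioms hold because $r$ is continuous and
$\overline Y$ is compact. The point $0$ is neutral because $r(0,t;y)=t$. Since
$r(t,s;v,w)=r(s,t;v^*,w^*)$ and $m_\mu$ is invariant under taking adjoints,
$*_\mu$ is commutative.

The support does not depend on $\mu$. By \eqref{cartan} it equals
$(a_sKa_t)^+$, computed in any one of the groups $G$. It therefore contains $0$
exactly when $a_s\in Ka_t^{-1}K$, which by \eqref{norm} means $s=t$. Moreover,
\eqref{norm} and the submultiplicativity of the operator norm give
\begin{equation}\label{support}
\|t\|_\infty-\|s\|_\infty\le\|r(s,t;y)\|_\infty\le\|t\|_\infty+\|s\|_\infty .
\end{equation}

For associativity, fix $s,t,t'\in C$ and $f\in C_c(C)$. The difference of
$((\delta_s*_\mu\delta_t)*_\mu\delta_{t'})(f)$ and
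$(\delta_s*_\mu(\delta_t*_\mu\delta_{t'}))(f)$, multiplied by $\kappa_\mu^2$, is
\[ \int_Y\int_Y\Bigl(f\bigl(r(r(s,t;y),t';y')\bigr)
-f\bigl(r(s,r(t,t';y);y')\bigr)\Bigr)\bigl(h(y)h(y')\bigr)^{\mu-\gamma}dy\,dy'.\]
This function of $\mu$ lies in $\mathcal M$. For geometric $\mu$, both triple
products equal $\int_K\int_Kf((a_ska_tk'a_{t'})^+)\,dk\,dk'$ by Proposition
\ref{geometric}. Lemma \ref{moment} shows that they agree for all $\mu$.

(2) Fix $s\in C$ and $f\in C_c(C)$, and consider
\begin{align*}
\Phi(\mu)&=\kappa_\mu\int_C\bigl(f(s*_\mu t)-f(t)\bigr)\,d\omega_\mu(t)\\
&=\int_C\int_Y\bigl(f(r(s,t;y))-f(t)\bigr)h(y)^{\mu-\gamma}\,dy\,d\omega_\mu(t).
\end{align*}
By \eqref{support} we may restrict $t$ to a fixed bounded subset of the interior
of $C$. Thus $\Phi\in\mathcal M$, with $\eta(t,y)=h(y)\prod_i\sinh^2t_i$. For
geometric $\mu$,
\[ \int_Cf(s*_\mu t)\,d\omega_\mu(t)=\int_K\int_Gf\bigl((a_skg)^+\bigr)\,dg\,dk
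=\int_Gf(g^+)\,dg=\int_Cf\,d\omega_\mu .\]
Hence $\Phi=0$ by Lemma \ref{moment}.
\end{proof}

From now on $\mu>\gamma-1$ is fixed, and we drop it from $*_\mu$, $\omega_\mu$,
$\rho_\mu$ and $\varphi_\lambda^\mu$. A continuous function $\varphi\ne0$ on $C$
is \emph{multiplicative} if $\varphi(s*t)=\varphi(s)\varphi(t)$ for all $s,t$;
this forces $\varphi(0)=1$. As the involution is trivial, the dual space
$\widehat{C_\mu}$ consists of the bounded real multiplicative functions.

\begin{lemma}\label{multiplicative}
Every multiplicative function $\varphi$ equals $\varphi_\lambda$ for some
$\lambda\in\C^q$.
\end{lemma}

\begin{proof}
Write $\star$ for Euclidean convolution, and let $g_1,g_2\in\mathcal D$. By
Theorem \ref{product} and \eqref{flat}, the compactly supported measures
$(g_1^\flat\omega)*(g_2^\flat\omega)$ and $(g_1\star g_2)^\flat\omega$ both give
$\varphi_\lambda$ the integral $\widehat g_1(\lambda)\widehat g_2(\lambda)$. By
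the inversion formula of Theorem \ref{Opdam} they agree on $\mathcal D$, so they
are equal. The functional $L(g)=\int_Cg^\flat\varphi\,d\omega$ therefore satisfies
\[ L(g_1\star g_2)=L(g_1)L(g_2).\]
It is not zero, and on each $\mathcal D_z$ it is bounded by a multiple of
$\|\widehat g\|_{L^2(\pi)}$, hence by a $C^n$-norm of $g$. Composing $L$ with
averaging over $W$ gives a $W$-invariant distribution $u$ on $\R^q$.

The rest is the usual Euclidean argument. Choose $g_0$ with $L(g_0)=1$, and put
$\chi(P)=L(P(\partial)g_0)$ for $P\in\mathcal P^W$. Then
\[ L(P(\partial)g)=L\bigl((P(\partial)g)\star g_0\bigr)
=L\bigl(g\star P(\partial)g_0\bigr)=\chi(P)L(g).\]
So $\chi$ is a unital homomorphism on $\mathcal P^W$. This algebra is generated
by the elementary symmetric functions of the squared coordinates, and hence
$\chi(P)=P(i\lambda)$ for some $\lambda\in\C^q$. Invariant polynomials are even,
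so $P(\partial)u=P(i\lambda)u$. In particular $u$ is an eigenfunction of the
Laplacian, and thus real analytic. If $Q$ is any polynomial and $P$ its
$W$-average, then $Q(\partial)u(0)=P(\partial)u(0)=P(i\lambda)u(0)$. Comparing
Taylor series, we obtain
\[ u(t)=\frac{u(0)}{|W|}\sum_{\sigma\in W}e^{i\langle\sigma\lambda,t\rangle}.\]
Consequently
$L(g)=u(0)\widehat g(\lambda)=u(0)\int_Cg^\flat\varphi_\lambda\,d\omega$ for all
$g\in\mathcal D$. Thus $\varphi=u(0)\varphi_\lambda$, and evaluation at $0$ gives
$u(0)=1$.
\end{proof}

\begin{theorem}\label{dual}
The multiplicative functions of $C_\mu$ are exactly the $\varphi_\lambda$ with
$\lambda\in\C^q$, and
\[ \widehat{C_\mu}=\{\varphi_\lambda:\ \bar\lambda\in W\lambda,\ \
\Im\lambda\in\co(W\rho)\}.\]
\end{theorem}

In the arXiv version of \cite[Theorem 5.4]{R2} the parameter set is written
$C+iC$. It should read $\C^q$, as in Lemma 5.3 there: for $q=1$, the orbit of
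$1-i$ does not meet $C+iC$.

\begin{proof}
The first assertion is Theorem \ref{product} with Lemma \ref{multiplicative}. By
the remarks after Theorem \ref{HOfunction}, $\varphi_\lambda$ is real exactly
when $\bar\lambda\in W\lambda$. In view of Corollary \ref{bounded}, it remains to
show that $\Im\lambda\in\co(W\rho)$ whenever $\varphi_\lambda$ is bounded.

Choose $z_0\in C$ and $g\in\mathcal D_{z_0}$ with $\widehat g(\lambda)=1$. For
$z\in C$ put $g_z=\sum_{\sigma\in W}g(\,\cdot-\sigma z)$. Then
\[ \widehat{g_z}(\zeta)=\widehat g(\zeta)\sum_{\sigma\in W}
e^{i\langle\zeta,\sigma z\rangle},\]
and $g_z\in\mathcal D_{z+z_0}$ by \eqref{hull}. By \eqref{flat}, the function
$g_z^\flat$ is supported in $\co(W(z+z_0))$, and its norm in $L^2(\omega)$ is at
most $|W|\,\|\widehat g\|_{L^2(\pi)}$. The density \eqref{omega} is at most
$e^{2\langle\rho,t\rangle}$ on $C$. Since $\rho\in C$, \eqref{hull} gives
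\[ \omega\bigl(C\cap\co(W(z+z_0))\bigr)\le c_1(1+|z|)^qe^{2\langle\rho,z\rangle}.\]
As $\varphi_\lambda$ is bounded, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{growth}
\Bigl|\sum_{\sigma\in W}e^{i\langle\lambda,\sigma z\rangle}\Bigr|
=\Bigl|\int_Cg_z^\flat\,\varphi_\lambda\,d\omega\Bigr|
\le c_2(1+|z|)^{q/2}e^{\langle\rho,z\rangle},
\end{equation}
where $c_1,c_2$ do not depend on $z\in C$.

Fix $z$ and put $b_\sigma=e^{i\langle\lambda,\sigma z\rangle}$. By \eqref{growth}
at the points $nz$, the power series
\[ \sum_{n\ge0}\Bigl(\sum_{\sigma\in W}b_\sigma^n\Bigr)\xi^n
=\sum_{\sigma\in W}\frac1{1-b_\sigma\xi}\]
converges for $|\xi|<e^{-\langle\rho,z\rangle}$. The right side has a pole at
every $1/b_\sigma$, since terms with the same pole are equal and cannot cancel.
Hence $|b_\sigma|\le e^{\langle\rho,z\rangle}$, that is,
\[ \langle-\Im\lambda,\sigma z\rangle\le\langle\rho,z\rangle
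\qquad\text{for all }\sigma\in W,\ z\in C .\]
By \eqref{hull} and $-1\in W$, this says that $\Im\lambda\in\co(W\rho)$.
\end{proof}

\end{document}
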